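\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Th}{Th}
\newcommand{\A}{\mathbb{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
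\newcommand{\Lr}{\cL_{\mathrm{ring}}}
\newcommand{\LD}{\cL^\Delta}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\cat}{{}^\frown}
\renewcommand{\succeq}{\succcurlyeq}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\phi}{\varphi}

\title{Commuting generic derivations, differential largeness, and dividing lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that expanding an algebraically bounded structure by finitely many commuting generic derivations preserves NTP$_2$, NATP, and every other dividing line given by a recurrent pattern of consistency and inconsistency. It also preserves NSOP and NSOP$_n$ for all $n\geq 3$. On an \'ez-field, commuting derivations are generic exactly when they make the field differentially large. These results extend two theorems of Kaplan and Kesting about one derivation. We also answer their question negatively, by constructing a differentially large, algebraically bounded pure field whose derivation is not generic.
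\end{abstract}
\maketitle

\section{Introduction}
All fields have characteristic zero. Throughout, $K$ is an expansion of a field in a language $\cL\supseteq\Lr$, and $\Delta=(\delta_1,\ldots,\delta_m)$ is a tuple of $m\geq1$ commuting derivations on $K$. We put $\LD\coloneqq\cL\cup\Delta$. For $a\in K^n$, the \textbf{$r$-jet} $\nabla^ra$ is the tuple of all $\delta_1^{e_1}\cdots\delta_m^{e_m}a_j$ with $e_1+\cdots+e_m\leq r$.

There are two established ways to say that $(K,\Delta)$ solves as many differential equations as $K$ permits. The first comes from Fornasiero and Terzo~\cite{FT25}, and it takes all $\cL$-definable sets into account.

\begin{definition}[Genericity]\label{def:generic}
The tuple $\Delta$ is \textbf{generic} if the following holds for every $\cL(K)$-formula $\psi$ and every $K^*\succeq_\cL K$ equipped with commuting derivations extending $\Delta$: if $\psi(\nabla^rx)$ has a solution in $K^*$, then it has one in $K$.
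\end{definition}

Recall that $K$ is \textbf{algebraically bounded} if, for each subset $B$ of an elementary extension, every element of $\acl_\cL(K\cup B)$ is algebraic over the field $K(B)$. For such $K$, and after Morleyizing, Definition~\ref{def:generic} describes the existentially closed models of ``$\Th(K)$ with $m$ commuting derivations'', so it describes the models of the model completion constructed in~\cite{FT25}. If also $m=1$, then by~\cite[Section 3]{FT25} it is equivalent to the axiom scheme taken as the definition in~\cite{KK25}:
\begin{equation}\label{eq:deep}
\text{each $\cL(K)$-definable $X\subseteq K^{r+1}$ whose projection to $K^r$ has dimension $r$ contains some $\nabla^ra$.}
\end{equation}
The second notion, due to Le\'on S\'anchez and Tressl~\cite{LST24}, involves only the field structure of $K$.

\begin{definition}[Differential largeness]
We call $(K,\Delta)$ \textbf{differentially large} if $K$ is a large field and $(K,\Delta)$ is existentially closed in each differential field extension $(F,\Delta)$ such that the field $K$ is existentially closed in $F$.
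\end{definition}

Kaplan and Kesting~\cite[Theorem A]{KK25} proved that for $m=1$ the two notions agree on the \'ez-fields of Walsberg and Ye~\cite{WY23}. They suggested that the same should be true for all $m$, and our first result confirms this.

\begin{theoremA}[Theorem~\ref{thm:ez}]\label{thmA}
Let $K$ be an \'ez-field in the language $\Lr$, and let $m$ be arbitrary. Then $\Delta$ is generic exactly when $(K,\Delta)$ is differentially large.
\end{theoremA}

For large model complete fields this already follows from~\cite[Proposition 4.8]{LST24}. Widawski has related differential largeness in several derivations to the \'etale open topology; see~\cite[Remark 2.6]{KK25}.

Kaplan and Kesting also asked whether differential largeness implies~\eqref{eq:deep} for every pure field. It does not. \'Ez-fields are large and algebraically bounded, and these two properties are not enough for Theorem~\ref{thmA}.

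\begin{theoremA}[Theorem~\ref{thm:example}]\label{thmB}
For each $m\geq1$, there is a differentially large field $(K,\Delta)$ such that the pure field $K$ is algebraically bounded and some infinite $\Lr$-definable subset of $K$ is disjoint from $\ker(\delta_1)$. In particular, $\Delta$ is not generic and $K$ is not \'ez.
\end{theoremA}

Our main result concerns the passage of dividing lines from $\Th(K)$ to $\Th(K,\Delta)$. The following was known.

\begin{fact}\label{fact:known}
Let $K$ be algebraically bounded and let $\Delta$ be generic.
\begin{enumerate}
\item For all $m$, stability, NIP, distality, simplicity, and NSOP$_1$ transfer~\cite{FT25,FT25b,LSM25,FKM26}.
\item For $m=1$, NTP$_2$ and NATP transfer~\cite[Theorem B]{KK25}. Point~\cite{Po18} had earlier treated NTP$_2$ for some topological fields.
\item For $m=1$, a class of dividing lines defined by positive configurations and generalized indiscernibles transfers. It includes NCTP, NBTP, NPM$^{(k)}$, and the absence of weaves or grids. This is due to Kim~\cite{Ki26}, who also proves it for several \emph{non-commuting} generic derivations.
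\end{enumerate}
\end{fact}

The case $m=1$ cannot be iterated, because $(K,\delta_1)$ is no longer algebraically bounded. We treat all $m$ at once. Roughly, a pattern is \emph{recurrent} if each of its consistent sets can be continued by a further copy of the pattern (Definition~\ref{def:pattern}).

\begin{theoremA}[Theorems~\ref{thm:pattern},~\ref{thm:SOPn}, and~\ref{thm:SOP}]\label{thmC}
Let $K$ be algebraically bounded and let $\Delta$ be a generic tuple of $m\geq1$ commuting derivations.
\begin{enumerate}
\item $\Th(K)$ and $\Th(K,\Delta)$ exhibit the same recurrent patterns. In particular, each of NTP$_2$, NATP, NCTP, NBTP, NPM$^{(k)}$, and the absence of weaves or grids passes from $\Th(K)$ to $\Th(K,\Delta)$.
\item For each $n\geq3$, $\Th(K)$ has SOP$_n$ if and only if $\Th(K,\Delta)$ does.
\item $\Th(K)$ has the strict order property if and only if $\Th(K,\Delta)$ does.
\end{enumerate}
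\end{theoremA}

The NTP$_2$ and NATP cases of (1) settle the extension left open in~\cite{KK25}. To our knowledge, all the transfers named in (1) are new for $m\geq2$, while (2) for $n\geq4$ and (3) are new even for one derivation. The proofs also work for non-commuting derivations (Remark~\ref{rem:nc}).

We borrow from~\cite{KK25} the idea of stabilizing a configuration by Noetherianity, and Kim's $n$-variable theorems~\cite{Ki26} are close in spirit to that step. We apply it in the Kolchin topology. This yields $\cL$-definable sets which form the required configuration up to subsets of lower dimension, and polynomial interpolation then removes the error. Neither a one-variable theorem nor indiscernibles are needed. We do not know whether recurrence can be dropped from (1), and we make no claim about how recurrent patterns compare with Kim's full abstract class.

\section{Commuting derivations and \'ez-fields}
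The \textbf{Kolchin topology} on $K^n$ has as closed sets the common zero sets, in $K^n$, of families of differential polynomials over $K$. The map $\nabla^r$ is continuous from the Kolchin topology to the Zariski topology. We use two standard facts; see~\cite{Ko73}.

\begin{fact}\label{fact:diff}\
\begin{enumerate}
\item\label{D1} Commuting derivations on a field $F$ extend to commuting derivations on any field extension. The extensions may be required to vanish on a given set that is algebraically independent over $F$.
\item\label{D2} (Ritt--Raudenbush) The Kolchin topology on $K^n$ is Noetherian.
\end{enumerate}
\end{fact}

The next lemma is classical as well. We include the argument because it is what controls the integrability conditions that arise when $m\geq2$. We write $K\langle a\rangle$ for the differential field generated by $a$ over $K$.

\begin{lemma}\label{lem:pure}
Let $a$ be a finite tuple in a differential field extension of $(K,\Delta)$. Then $K\langle a\rangle$ is purely transcendental over $K(\nabla^ra)$ for all sufficiently large $r$.
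\end{lemma}
\begin{proof}
Order the derivatives $\delta_1^{e_1}\cdots\delta_m^{e_m}x_j$ lexicographically by $(\sum_ie_i,j,e_1,\ldots,e_m)$. This order has type $\omega$ and is preserved by each $\delta_i$. For a derivative $v$, put $K_v\coloneqq K(w(a):w<v)$, and call $v$ a leader if $v(a)$ is algebraic over $K_v$. If $v$ is a leader, differentiating the minimal equation of $v(a)$ gives $\delta_iv(a)\in K_{\delta_iv}$. By induction, $v'(a)\in K_{v'}$ for each proper derivative $v'$ of a leader. By Dickson's lemma, all but finitely many leaders are proper derivatives of leaders. Let $r$ be at least the order of each exception. For every $v$ of order greater than $r$, the element $v(a)$ then either belongs to $K_v$ or is transcendental over it.
\end{proof}

\begin{fact}[{\cite{Pop96,Pop14}}]\label{fact:large}
A field $K$ is large if and only if it is existentially closed in $K((s))$. In that case, $K$ is existentially closed in $K(U)$ for every integral $K$-variety $U$ with a smooth $K$-point.
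\end{fact}

For a $K$-variety $V$, the images $f(U(K))$ of \'etale morphisms $f\colon U\to V$ form a basis for the \textbf{\'etale open topology} on $V(K)$. Closed immersions induce closed embeddings for this topology~\cite[Theorem A]{JTWY24}. An \textbf{\'ez-field} is a large field in which each definable set is a finite union of definable sets, each \'etale open in some Zariski closed set. Such fields are algebraically bounded, and they include the henselian fields of characteristic zero~\cite{WY23}.

\begin{theorem}\label{thm:ez}
Let $K$ be an \'ez-field and let $\cL=\Lr$. Then $\Delta$ is generic if and only if $(K,\Delta)$ is differentially large.
\end{theorem}
\begin{proof}
Assume that $\Delta$ is generic, and let $(F,\Delta)$ be an extension with $K$ existentially closed in $F$. Embed $F$ over $K$ into some $K^*\succeq K$, and extend $\Delta$ from $F$ to $K^*$. Every quantifier-free formula over $K$ in the language of differential rings is equivalent to one of the form $\psi(\nabla^rx)$ with $\psi$ quantifier-free. If it has a solution in $F$, then it has one in $K^*$, and hence in $K$.

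Now assume that $(K,\Delta)$ is differentially large. Let $K^*$ and $\psi$ be as in Definition~\ref{def:generic}, with $K^*\models\psi(\nabla^ra)$. By Lemma~\ref{lem:pure}, we may increase $r$ so that $K\langle a\rangle=K(\nabla^ra)(\tau)$ with $\tau$ algebraically independent over $K(\nabla^ra)$. Let $V\subseteq\A^N$ be the integral closed $K$-subvariety with generic point $\nabla^ra$, and put
\[
X\coloneqq\{u\in V(K):K\models\psi(u)\}.
\]
A polynomial over $K$ that vanishes on $X$ vanishes at $\nabla^ra$, since $K^*\succeq K$. So $X$ is Zariski dense in $V$.

Write $X=X_1\cup\cdots\cup X_l$, where $X_i$ is \'etale open in $Y_i(K)$ for a closed subvariety $Y_i\subseteq\A^N$. Some $X_i$ is Zariski dense in $V$. For this $i$ we have $V\subseteq Y_i$, so $X_i$ is \'etale open in $V(K)$. By density, $X_i$ contains a smooth point $p$ of $V$. Choose an \'etale morphism $f\colon U\to V$ and $q\in U(K)$ with $f(q)=p$ and $f(U(K))\subseteq X$. Shrinking $U$ around $q$, we arrange that $U$ is smooth, integral, and affine. Then $K(U)$ is a finite extension of $K(V)=K(\nabla^ra)$.

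Let $F\coloneqq K(U)(\tau)$. This is a finite extension of $K\langle a\rangle$, so $\Delta$ extends from $K\langle a\rangle$ to $F$. The field $K$ is existentially closed in $K(U)$ by Fact~\ref{fact:large}, and $K(U)$ is existentially closed in its purely transcendental extension $F$. Hence $(K,\Delta)$ is existentially closed in $(F,\Delta)$. The system
\[
w\in U,\qquad f(w)=\nabla^rx
\]
is solved in $F$ by the generic point of $U$ together with $a$. It therefore has a solution $(w',a')$ in $K$, and $\nabla^ra'\in X$.
\end{proof}

\section{Differential largeness without genericity}
The construction in this section is modeled on the curve-excluding fields of Johnson and Ye~\cite{JY25}, which are existentially closed subject to one fixed curve having no points. We exclude the points on some members of a varying family of curves, and let a predicate choose the members. Put
\[
f_t(X)\coloneqq-(X^6+1)(X^2+t),\qquad \Lambda(F)\coloneqq\{t\in F:t^3\neq1\text{ and $y^2=f_t(x)$ has no solution in }F\}.
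\]
The condition $t^3\neq1$ says that $X^6+1$ and $X^2+t$ have no common root.

A \textbf{marked field} is a pair $(F,P)$, where $F$ is a field and $P\subseteq\Lambda(F)$. Marked fields are the models of an inductive theory in the language $\Lr\cup\{P\}$. If $(F,P)$ is marked and $F$ is existentially closed in $F'$, then $(F',P)$ is marked. The pair $(F((s)),P)$ is marked as well. Indeed, suppose that $t\in P$ and $y^2=f_t(x)$ in $F((s))$. If $x\in F[[s]]$, then reduction modulo $s$ gives a solution in $F$. Otherwise $y/x^4$ reduces to some $i\in F$ with $i^2=-1$, and $(i,0)$ is a solution in $F$.

We need two properties of our family of curves. The first is a rigidity statement in the style of de Franchis' theorem, and the second is a height bound.

\begin{lemma}\label{lem:rigid}
Let $k\subseteq\Omega$ be algebraically closed fields, and let $E\supseteq k$ be linearly disjoint from $\Omega$ over $k$. Suppose that $t\in\Omega$, $t^3\neq1$, and $y^2=f_t(x)$, where $x,y\in\Omega E$ and $x\notin\Omega$. Then $t\in k$ and $x,y\in E$.
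\end{lemma}
\begin{proof}
We may assume that $E=k(W)$ for a normal projective $k$-variety $W$, so $\Omega E$ is the function field of $W_\Omega$. Degrees of divisors refer to a fixed projective embedding. Let $\partial$ be a $k$-derivation of $\Omega$, extended to $\Omega E$ so as to vanish on $E$. It maps each local ring of $W_\Omega$ into itself. Hence $\ord_p(\partial g)\geq\ord_p(g)-1$ for every prime divisor $p$ and every nonzero $g$.

Let $D>0$ be the degree of the polar divisor of $x$. For each of the six roots $\zeta$ of $X^6+1$, the zero divisor of $x-\zeta$ has degree $D$. Suppose that $e\coloneqq\ord_p(x-\zeta)>0$. The other factors of $f_t(x)$ are units at $p$, so $e$ is even and
\[
\ord_p(\partial x)=\ord_p(\partial(x-\zeta))\geq e-1\geq e/2.
\]
If $\partial x\neq0$, its zero divisor therefore has degree at least $3D$. But $\partial x$ has poles only at poles of $x$, with at most twice the order, so its polar divisor has degree at most $2D$. We conclude that $\partial x=0$ for every $\partial$.

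Suppose that $t\notin k$, and choose $\partial$ with $\partial t=1$. Let $p$ be a zero of the nonconstant function $x^2+t$. Since $\partial(x^2+t)=1$, this zero is simple. As $x^6+1$ is a unit at $p$, we get $\ord_p(y^2)=1$, which is absurd. So $t\in k$.

Finally, a transcendence basis of $\Omega$ over $k$ is also one of $\Omega E$ over $E$, and all the associated partial derivatives of $x$ vanish. Thus $x$, and with it $y$, is algebraic over $E$. The extension $\Omega E/E$ is regular, so $x,y\in E$.
\end{proof}

\begin{lemma}\label{lem:height}
Let $B$ be a one-variable function field of genus $\gamma$ over an algebraically closed field, and write $\deg g$ for the degree of the polar divisor of $g\in B$. If $t,x,y\in B$ satisfy $t^3\neq1$ and $y^2=f_t(x)$, then $\deg x\leq2\gamma+4\deg t$.
\end{lemma}
\begin{proof}
Assume that $D\coloneqq\deg x>0$. Let $S$ consist of the poles of $t$ and the zeros of $t^3-1$, so $|S|\leq4\deg t$. Each zero of $x^6+1$ outside $S$ has even order. Hence at most $3D+|S|$ places lie over the six roots of $X^6+1$. The Riemann--Hurwitz formula for $x$ gives $2\gamma-2\geq-2D+6D-(3D+|S|)=D-|S|$.
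\end{proof}

\begin{proposition}\label{prop:companion}
The existentially closed marked fields form an elementary class.
\end{proposition}
\begin{proof}
The existentially closed models of an inductive theory are closed under elementary substructures, so it suffices to prove closure under ultraproducts. Let $(K,P)=\prod_i(K_i,P_i)/\cU$ with all factors existentially closed. Let $\chi$ be a quantifier-free formula over $K$ with a solution in a marked extension $(F,Q)$. Shrinking $F$ and $Q$, we may assume that $F$ is finitely generated over $K$ and that $Q=P\cup\{g_1,\ldots,g_l\}$ with $g_j\in F\setminus K$.

Write $F=K(z)[w]/(h)$, where $z=(z_1,\ldots,z_n)$ is a transcendence basis and $h\in K[z,w]$ is irreducible and monic of degree $e$ in $w$. Choosing representatives for the coefficients of $h$ gives polynomials $h_i\in K_i[z,w]$ which have the same properties for almost all $i$. Put
\[
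F_i\coloneqq K_i(z)[w]/(h_i),\qquad R\coloneqq\prod_iK_i(z)/\cU,\qquad \widetilde F\coloneqq\prod_iF_i/\cU=R\otimes_{K(z)}F.
\]

\begin{claim}\label{claim:closed}
The field $F$ is relatively algebraically closed in $\widetilde F$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:closed}]
Take a nonzero element of $R$ that is algebraic over $K(z)$, and represent it by fractions $p_i/q_i$ in lowest terms. By the rational root test, $p_i$ and $q_i$ divide nonzero polynomials of bounded degree for almost all $i$. So the element lies in $K(z)$. Thus $R/K(z)$ is regular, and therefore so is $\widetilde F/F$.
\end{proof}

Let $(g_{j,i})_i$ represent $g_j$, and put $Q_i\coloneqq P_i\cup\{g_{1,i},\ldots,g_{l,i}\}$. Then $\prod_iQ_i/\cU=Q$. For almost all $i$, we have $Q_i\cap K_i=P_i$, and the formula corresponding to $\chi$ has a solution in $(F_i,Q_i)$. If almost all $(F_i,Q_i)$ are marked, then this formula has a solution in almost all $(K_i,P_i)$, and we are done.

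Suppose otherwise, and pick $t_i\in Q_i\setminus\Lambda(F_i)$ for almost all $i$. These represent some $t\in Q$. For almost all $i$ we then have $t_i^3\neq1$, so there are $x_i,y_i\in F_i$ with $y_i^2=f_{t_i}(x_i)$. Let $x,y\in\widetilde F$ be the elements they represent.

\begin{claim}\label{claim:algebraic}
The element $x$ is algebraic over $K(z)$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:algebraic}]
Let $H_i\in K_i[z,X]$ be irreducible with $H_i(z,x_i)=0$. It is enough to bound the degree of $H_i$ for almost all $i$. Its degree in $X$ is at most $e$. Fix $j$ and put $k_i\coloneqq K_i(z_{j'}:j'\neq j)$. If $x_i$ is algebraic over $k_i$, then $z_j$ does not occur in $H_i$. Otherwise, consider the function field $B_i\coloneqq F_ik_i^{\alg}$ over $k_i^{\alg}$. The relative algebraic closure of $k_i$ in $F_i$ has degree at most $e$ over $k_i$, so
\[
\deg_{z_j}H_i=[k_i(x_i,z_j):k_i(x_i)]\leq[F_i:k_i(x_i)]\leq e\deg x_i,
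\]
where $\deg x_i$ is computed in $B_i$. Now $B_i$ is the function field of a plane curve of degree at most $\deg h$ in the coordinates $z_j,w$, so its genus is bounded. Since $t\in F$, almost all $t_i$ are rational expressions of bounded degree in $z_j,w$, so $\deg t_i$ is bounded too. Lemma~\ref{lem:height} now bounds $\deg x_i$.
\end{proof}

The two claims give $x,y\in F$, contradicting $t\in Q\subseteq\Lambda(F)$.
\end{proof}

\begin{corollary}\label{cor:bounded}
If $(K,P)$ is an existentially closed marked field, then the pure field $K$ is algebraically bounded.
\end{corollary}
\begin{proof}
We show that each relatively algebraically closed subfield $F\subseteq K$ is model-theoretically algebraically closed in $(K,P)$. By Proposition~\ref{prop:companion}, this then holds in all elementary extensions, so $(K,P)$ is algebraically bounded, and hence so is its reduct $K$.

Let $(K',P')$ be a copy of $(K,P)$ over $F$ which is linearly disjoint from $K$ over $F$. Both $K$ and $K'$ are relatively algebraically closed in $KK'$. We check that $(KK',P\cup P')$ is marked. If not, then by symmetry there are $t\in P$ and $x,y\in KK'$ with $y^2=f_t(x)$. Here $x\notin K^{\alg}$, as otherwise $x,y\in K$. Apply Lemma~\ref{lem:rigid} with $k=F^{\alg}$, $\Omega=K^{\alg}$, and $E=kK'$. We obtain $t\in P\cap F\subseteq P'$ and $x,y\in kK'\cap KK'=K'$, a contradiction.

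Extend $(KK',P\cup P')$ to an existentially closed marked field. The theory of these structures is model complete by Proposition~\ref{prop:companion}, so $(K,P)$ and $(K',P')$ are both elementary substructures. Hence $\acl(F)\subseteq K\cap K'=F$.
\end{proof}

\begin{theorem}\label{thm:example}
For each $m\geq1$, there is a differentially large field $(K,\Delta)$ such that the pure field $K$ is algebraically bounded and $\Lambda(K)$ is infinite and disjoint from $\ker(\delta_1)$. The tuple $\Delta$ is not generic, and~\eqref{eq:deep} fails when $m=1$.
\end{theorem}
\begin{proof}
Consider the inductive class of structures $(F,P,\Delta)$ in which $(F,P)$ is marked, $\Delta$ is a tuple of $m$ commuting derivations, and $\delta_1t\neq0$ for all $t\in P$. One member is $\Q(s)$ with $P=s+\N$, $\delta_1=d/ds$, and the other derivations zero. To see that it is marked, order $\Q(s)$ with $s>0$ and note that $f_t$ takes only negative values for $t\in P$. Extend it to an existentially closed member $(K,P,\Delta)$ of the class. Then $\Lambda(K)\supseteq s+\N$ is infinite, and the following holds:
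\begin{equation}\label{eq:ec}
\text{if $(F,\Delta)\supseteq(K,\Delta)$ and $(F,P)$ is marked, then $(K,\Delta)$ is existentially closed in $(F,\Delta)$.}
\end{equation}
By Fact~\ref{fact:diff}\eqref{D1}, it follows that $K$ is existentially closed in each field extension $F$ for which $(F,P)$ is marked. Taking for $F$ a Laurent series field shows that $K$ is large. If $K$ is existentially closed in $F$, then $(F,P)$ is marked, so~\eqref{eq:ec} shows that $(K,\Delta)$ is differentially large.

\begin{claim}\label{claim:ec}
The marked field $(K,P)$ is existentially closed.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:ec}]
Let $(F,Q)$ be a marked extension with $F$ finitely generated over $K$, and let $z$ be a transcendence basis of $F$ over $K$. Since $(F,P)$ is marked, $K$ is relatively algebraically closed in $F$. Let $K\langle z\rangle$ be the field of differential rational functions in $z$, and put $F'\coloneqq F\otimes_{K(z)}K\langle z\rangle$. This field is purely transcendental over $F$, so $(F',Q)$ is marked. Extend $\Delta$ from $K\langle z\rangle$ to $F'$. Each $g\in Q\setminus P$ is transcendental over $K$, so some $\partial g/\partial z_j\in F$ is nonzero. By the chain rule,
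\[
\delta_1g\in F+\sum_j\frac{\partial g}{\partial z_j}\,\delta_1z_j.
\]
The $\delta_1z_j$ are algebraically independent over $F$, so $\delta_1g\neq0$. Thus $(F',Q,\Delta)$ belongs to our class, and $(K,P)$ is existentially closed in $(F,Q)$.
\end{proof}

By Corollary~\ref{cor:bounded}, $K$ is algebraically bounded. Suppose now that $t\in\Lambda(K)$ and $\delta_1t=0$. Let $F=K(x_0,y_0)$ be the function field of the absolutely irreducible curve $y^2=f_t(x)$. Since $K$ is not existentially closed in $F$, the pair $(F,P)$ is not marked. So there are $t'\in P$ and $x,y\in F$ with $y^2=f_{t'}(x)$. We have $x\notin K^{\alg}$, as otherwise $x,y\in K$. Lemma~\ref{lem:rigid}, applied with $k=\Q(t)^{\alg}$, $\Omega=K^{\alg}$, and $E=k(x_0,y_0)$, shows that $t'$ is algebraic over $\Q(t)$. Then $\delta_1t'=0$, contradicting $t'\in P$.

Since $\Lambda(K)$ is infinite and $\Lr$-definable, some $K^*\succeq K$ has an element $t\in\Lambda(K^*)$ transcendental over $K$. We can extend $\Delta$ to $K^*$ with $\delta_1t=0$, so $\Delta$ is not generic. When $m=1$, the set $\Lambda(K)\times\{0\}$ violates~\eqref{eq:deep}.
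\end{proof}

\section{Transferring tree properties and order properties}
From now on, $K$ is algebraically bounded and $\Delta$ is generic. The following is the result of Fornasiero and Terzo for commuting derivations, applied with constants for the elements of $K$.

\begin{fact}[{\cite{FT25}}]\label{fact:QE}
The derivations are generic in every elementary extension of $(K,\Delta)$. Each $\LD(K)$-formula $\phi(x)$ is equivalent to $\psi(\nabla^rx)$ for some $r$ and some $\cL(K)$-formula $\psi$.
\end{fact}

We may therefore assume that $(K,\Delta)$ is sufficiently saturated. Every property in Theorem~\ref{thmC} is unaffected by naming parameters, and a witness in $K$ is also a witness in $(K,\Delta)$. So our task is to turn $\LD$-witnesses into $\cL(K)$-witnesses.

Zariski closures are now taken inside $K^N$. For $X\subseteq K^N$, let $\dim X$ be the Krull dimension of the polynomial ring modulo the vanishing ideal of $X$. If $V$ is irreducible and closed, then $X\subseteq V$ is dense in $V$ if and only if $\dim X=\dim V$.

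\begin{fact}[{\cite[Section 2]{vdD89}}]\label{fact:dim}
For each $\cL(K)$-definable family $(X_c)$ and each $d$, the set $\{c:\dim X_c=d\}$ is $\cL(K)$-definable.
\end{fact}

All three transfer theorems rest on the next three lemmas.

\begin{lemma}\label{lem:noeth}
Let $\cS$ be a nonempty family of nonempty subsets of $K^n$. There are $S_0\in\cS$ and an irreducible Kolchin closed set $W\subseteq K^n$ such that $S\cap W$ is Kolchin dense in $W$ for every $S\in\cS$ contained in $S_0$.
\end{lemma}
\begin{proof}
By Fact~\ref{fact:diff}\eqref{D2}, we can choose $S_0\in\cS$ whose closure $\overline{S_0}$ is minimal. Let $W$ be an irreducible component of $\overline{S_0}$, and let $W'$ be the union of the other components. If $S\in\cS$ is contained in $S_0$, then $\overline S=\overline{S_0}$, so $W\subseteq\overline{S\cap W}\cup W'$. Irreducibility gives $W=\overline{S\cap W}$.
\end{proof}

\begin{lemma}\label{lem:jet}
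Let $W\subseteq K^n$ be irreducible and Kolchin closed, and let $V_r$ be the Zariski closure of $\nabla^r(W)$. Then $V_r$ is irreducible. For all sufficiently large $r$, every $\cL(K)$-definable Zariski dense subset of $V_r$ contains the $r$-jet of some element of $K^n$.
\end{lemma}
\begin{proof}
The first assertion follows from the continuity of $\nabla^r$. The differential polynomials vanishing on $W$ form a prime differential ideal $\mathfrak p\subseteq K\{x\}$. Let $a$ be the image of $x$ in the fraction field of $K\{x\}/\mathfrak p$. A polynomial over $K$ vanishes at $\nabla^ra$ exactly when it vanishes on $V_r$. Take $r$ large enough for Lemma~\ref{lem:pure}, and let $X\subseteq V_r$ be dense and defined by the $\cL(K)$-formula $\psi$.

If finitely many polynomials are nonzero at $\nabla^ra$, then their product is nonzero at some point of $X$. Hence a $|K|^+$-saturated $K^*\succeq_\cL K$ contains a realization $u$ of $\psi$ with the same vanishing ideal over $K$ as $\nabla^ra$. The transcendence degree of $K^*$ over $K(u)$ is infinite. By our choice of $r$, the $K$-embedding $\nabla^ra\mapsto u$ therefore extends to a field embedding $K\langle a\rangle\to K^*$. Transport $\Delta$ to the image, and extend it to $K^*$ by Fact~\ref{fact:diff}\eqref{D1}. Then $\psi(\nabla^rx)$ has a solution in $K^*$, so it has one in $K$.
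\end{proof}

\begin{lemma}\label{lem:interp}
Let $V\subseteq K^N$ be irreducible and Zariski closed.
\begin{enumerate}
\item\label{I1} For each $\cL(K)$-definable family $(X_c)$ of subsets of $V$, there is $d$ such that whenever $X_c$ is not dense in $V$, some polynomial of degree at most $d$ vanishes on $X_c$ but not on $V$.
\item\label{I2} For each $d$, there are $e\geq1$ and an $\Lr(K)$-definable set $G_d\subseteq V^e$ with the following two properties. A polynomial of degree at most $d$ that vanishes at all entries of some $(u_1,\ldots,u_e)\in G_d$ vanishes on $V$. For every Zariski dense $S\subseteq V$, the set $S^e$ meets $G_d$.
\end{enumerate}
\end{lemma}
\begin{proof}
For~\eqref{I1}, let $A_d$ be the definable set of those $c$ for which such a polynomial of degree at most $d$ exists. The increasing union $\bigcup_dA_d$ is the set of $c$ for which $X_c$ is not dense, and this is definable by Fact~\ref{fact:dim}. By saturation, it equals some $A_d$.

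For~\eqref{I2}, let $e$ be the dimension of the $K$-vector space of polynomials of degree at most $d$ in $N$ variables. Let $G_d$ consist of all tuples in $V^e$ with the first property; this set is definable. If $S$ is dense, then the common kernel of the linear forms $H\mapsto H(u)$, for $u\in S$, consists of the polynomials in our space that vanish on $V$. Some $e$ of these forms, with repetitions allowed, have the same common kernel.
\end{proof}

We now specify the configurations to be transferred. Positive patterns of consistency and inconsistency are studied in general in~\cite{Ba24}.

\begin{definition}\label{def:pattern}
A \textbf{pattern} is a triple $(I,\cC,\cZ)$, where $\cC$ is a nonempty family of finite subsets of $I$, and $\cZ$ is a family of nonempty subsets of $I$ of bounded finite size. A formula $\phi(x,y)$ \textbf{exhibits} the pattern if there are tuples $(b_i)_{i\in I}$ such that $\{\phi(x,b_i):i\in C\}$ is consistent for all $C\in\cC$ and $\{\phi(x,b_i):i\in Z\}$ is inconsistent for all $Z\in\cZ$. A theory exhibits the pattern if some formula does so in one of its models.

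The pattern is \textbf{recurrent} if for every $C\in\cC$ and every finite $J\subseteq I$, there is a map $f\colon J\to I$ such that
\begin{enumerate}
\item $C\cup f(D)\in\cC$ for all $D\in\cC$ with $D\subseteq J$, and
\item $f(Z)\in\cZ$ for all $Z\in\cZ$ with $Z\subseteq J$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:pattern}
Every recurrent pattern exhibited by $\Th(K,\Delta)$ is exhibited by $\Th(K)$.
\end{theorem}
\begin{proof}
Let $\phi(x,y)$ and $(b_i)_{i\in I}$ exhibit the recurrent pattern $(I,\cC,\cZ)$, and let $k\geq1$ bound the sizes of the members of $\cZ$. For $C\in\cC$, let $S_C$ be the nonempty set defined by $\bigwedge_{i\in C}\phi(x,b_i)$. Lemma~\ref{lem:noeth} gives $C_0\in\cC$ and an irreducible Kolchin closed set $W$ such that
\begin{equation}\label{eq:dense}
S_C\cap W\text{ is Kolchin dense in }W\text{ whenever }C_0\subseteq C\in\cC.
\end{equation}
Take $r$ large enough that Lemma~\ref{lem:jet} applies to $W$ and that $\phi(x,y)$ is equivalent to $\psi(\nabla^rx,\nabla^ry)$ for some $\cL(K)$-formula $\psi$. Put $V\coloneqq V_r$ and
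\[
X_c\coloneqq\{u\in V:K\models\psi(u,c)\}.
\]
Let $d$ be given by Lemma~\ref{lem:interp}\eqref{I1} for the family of all intersections $X_{c_1}\cap\cdots\cap X_{c_k}$, and let $G_d\subseteq V^e$ be as in Lemma~\ref{lem:interp}\eqref{I2}. We show that the $\cL(K)$-formula
\[
\theta(u_1,\ldots,u_e;c)\coloneqq(u_1,\ldots,u_e)\in G_d\wedge\bigwedge_{j=1}^e\psi(u_j,c)
\]
exhibits the pattern. By compactness, it is enough to find suitable parameters indexed by a given finite $J\subseteq I$. Take $f\colon J\to I$ as in Definition~\ref{def:pattern} for $C_0$ and $J$, and put $c_i\coloneqq\nabla^rb_{f(i)}$ for $i\in J$.

Let $D\in\cC$ with $D\subseteq J$. By~\eqref{eq:dense}, the set $\nabla^r(S_{C_0\cup f(D)}\cap W)$ is Zariski dense in $V$. It is contained in $\bigcap_{i\in D}X_{c_i}$, so some tuple in $G_d$ has all its entries in this intersection. That tuple satisfies $\theta(\bar u;c_i)$ for all $i\in D$.

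Let $Z\in\cZ$ with $Z\subseteq J$. Since $f(Z)\in\cZ$, the set $\bigcap_{i\in Z}X_{c_i}$ contains no $r$-jet. By Lemma~\ref{lem:jet}, it is not dense in $V$. Hence some polynomial of degree at most $d$ vanishes on it but not on $V$, and no tuple in $G_d$ has all its entries in it. Thus $\{\theta(\bar u;c_i):i\in Z\}$ is inconsistent.
\end{proof}

To finish the proof of Theorem~\ref{thmC}(1), we check that the properties named there are given by recurrent patterns.

\begin{example}\label{ex:patterns}
Let $k\geq2$. In each case we give $f$ for a nonempty $C\in\cC$; for $C=\emptyset$, the inclusion works. Where our index set differs from the usual one, the two versions are equivalent by compactness, because each finite part of either has a copy in the other.
\begin{enumerate}
\item \emph{TP$_2$}. Take $I=\omega\times\omega$. Let $\cC$ consist of the finite sets meeting each row at most once, and $\cZ$ of the two-element subsets of rows. Let $f$ shift all rows past those meeting $C$.

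\item \emph{ATP}~\cite{AK24}. Take for $I$ a disjoint union of $\omega$ copies of the tree $2^{<\omega}$. Let $\cC$ consist of the finite antichains, and $\cZ$ of the two-element chains. Let $f$ shift all copies past those meeting $C$.

\item \emph{$k$-CTP}; see~\cite{Ha23}. A right-comb is an antichain in $2^{<\omega}$ such that, for each $\sigma$, if some member extends $\sigma\cat1$, then at most one member extends $\sigma\cat0$. Take for $I$ the sequences ending in $0$. The full tree is copied into $I$ by $(i_1,\ldots,i_l)\mapsto(0,i_1,0,\ldots,0,i_l,0)$. Let $\cC$ consist of the finite right-combs, and $\cZ$ of the $k$-element chains. If $\sigma\cat0$ is the lexicographically last member of $C$, put $f(\eta)=\sigma\cat1\cat\eta$.

\item \emph{$k$-BTP}~\cite{KR23}. Take $I=\omega^{<\omega}\setminus\{\emptyset\}$. In a left-leaning path, the term after $\sigma\cat i$ properly extends $\sigma\cat j$ for some $j\leq i$. In a right-veering path, it extends $\sigma\cat j$ for some $j>i$. Let $\cC$ consist of the finite subsets of left-leaning paths, and $\cZ$ of the $k$-element subsets of right-veering paths. If $\lambda$ is the longest member of $C$, put $f(\eta)=\lambda\cat\eta$.

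\item \emph{Hanson's $k$-grids}; see~\cite[Section 2.1]{Ki26}. Take $I=\omega\times\omega$ with the product order. Let $\cC$ consist of the finite chains, and $\cZ$ of the $k$-element antichains. Let $f$ be translation by $(l,l)$ for large $l$.

\item \emph{Hanson's $(k,1,1)$-weaves of depth $\omega$}; see~\cite[Section 2.1]{Ki26}. Sequences $\eta_0,\ldots,\eta_l\in(2\times2)^\omega$ form a right-$1$-comb if for each $i<l$ there are $\sigma$ and $\epsilon<2$ such that $\eta_i$ extends $\sigma\cat(0,\epsilon)$ and all later terms extend $\sigma\cat(1,\epsilon)$. Up-$1$-combs are defined likewise, using $(\epsilon,0)$ and $(\epsilon,1)$. Take for $I$ the sequences that are eventually $(0,0)$. Let $\cC$ consist of the finite right-$1$-combs, and $\cZ$ of the $k$-element up-$1$-combs. Put $f(\eta)=\sigma\cat(1,0)\cat\eta$, where $\sigma$ is a sufficiently long initial segment of the last term of $C$.

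\item \emph{PM$^{(k)}$}~\cite{Ba24}, in the form given in~\cite[Section 2.1]{Ki26}. Take for $I$ the generic $k$-uniform hypergraph. Let $\cC$ consist of the finite cliques, and $\cZ$ of the non-edges. Let $f$ embed $J$ disjointly from $C$, so that every $k$-element subset of $C\cup f(J)$ meeting both parts is an edge.
\end{enumerate}
\end{example}

We turn to order properties. An \textbf{infinite chain} for a formula $\phi(x,y)$ with $|x|=|y|$ is a sequence $(a_i)_{i<\omega}$ such that $\phi(a_i,a_j)$ holds for all $i<j$. Given a directed graph $\Gamma$ on $\{1,\ldots,l\}$, we say that $\phi$ \textbf{omits} $\Gamma$ if $\bigwedge_{(p,q)\in\Gamma}\phi(x_p,x_q)$ is inconsistent. For $n\geq3$, a theory has \textbf{SOP$_n$} if some formula has an infinite chain and omits the directed $n$-cycle~\cite{Sh96}.

\begin{theorem}\label{thm:SOPn}
Let $\Gamma$ be a finite directed graph. If some $\LD(K)$-formula has an infinite chain and omits $\Gamma$, then so does some $\cL(K)$-formula. In particular, if $\Th(K,\Delta)$ has SOP$_n$, then so does $\Th(K)$.
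\end{theorem}
\begin{proof}
We may assume that $\Gamma$ has vertices $1,\ldots,l$, none of them isolated. Let $\phi$ omit $\Gamma$ and have the chain $(a_i)_{i<\omega}$. Applying Lemma~\ref{lem:noeth} to the tails of this sequence, we obtain an irreducible Kolchin closed set $W$ such that $\{a_i:i\geq j\}\cap W$ is dense in $W$ for all $j$.

The set $W^l$ is also irreducible. Indeed, suppose that $W_1,W_2$ are irreducible and that $W_1\times W_2$ is covered by closed sets $Y_1,Y_2$. The sets $\{w\in W_1:\{w\}\times W_2\subseteq Y_i\}$, for $i=1,2$, are closed and cover $W_1$, so one of them equals $W_1$.

Take $r$ large enough that Lemma~\ref{lem:jet} applies to $W^l$ and that $\phi(x,y)$ is equivalent to $\psi(\nabla^rx,\nabla^ry)$ for some $\cL(K)$-formula $\psi$. Let $V$ be the Zariski closure of $\nabla^r(W)$. Up to the order of the coordinates, the Zariski closure of $\nabla^r(W^l)$ is $V^l$. The set
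\[
X\coloneqq\Big\{(u_1,\ldots,u_l)\in V^l:K\models\bigwedge_{(p,q)\in\Gamma}\psi(u_p,u_q)\Big\}
\]
contains no $r$-jet, so some polynomial $H$ vanishes on $X$ but not on $V^l$. Let $d\coloneqq\deg H$, take $G_d\subseteq V^e$ as in Lemma~\ref{lem:interp}\eqref{I2}, and put
\[
\theta(\bar u,\bar v)\coloneqq\bar u\in G_d\wedge\bar v\in G_d\wedge\bigwedge_{i,j=1}^e\psi(u_i,v_j).
\]
For each $j$, the set $\{\nabla^ra_i:i\geq j\}\cap V$ is Zariski dense in $V$, so it contains the entries of some tuple in $G_d$. Choose such tuples successively, each time taking $j$ larger than all indices used before. They form an infinite chain for $\theta$.

Suppose that $\theta(\bar u^p,\bar u^q)$ holds for all $(p,q)\in\Gamma$. Then each $\bar u^p$ lies in $G_d$, and $H(u^1_{i_1},\ldots,u^l_{i_l})=0$ for all $i_1,\ldots,i_l$. Since $\bar u^1\in G_d$, these equations remain true when the first argument is replaced by any point of $V$. Repeating this for the other arguments in turn, we find that $H$ vanishes on $V^l$, a contradiction. So $\theta$ omits $\Gamma$.
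\end{proof}

\begin{theorem}\label{thm:SOP}
If $\Th(K,\Delta)$ has the strict order property, then so does $\Th(K)$.
\end{theorem}
\begin{proof}
Take $\phi(x,y)$ and $(b_i)_{i\in\Q}$ such that $\phi(K,b_i)\subsetneq\phi(K,b_j)$ for $i<j$. Apply Lemma~\ref{lem:noeth} to the sets $S_{i,j}\coloneqq\phi(K,b_j)\setminus\phi(K,b_i)$ with $i<j$. We get $i_0<j_0$ and an irreducible Kolchin closed set $W$ such that $S_{i,j}\cap W$ is dense in $W$ whenever $i_0\leq i<j\leq j_0$. Choose $r$, $\psi$, $V$, and $(X_c)$ as in the proof of Theorem~\ref{thm:pattern}, and define
\[
c\sqsubseteq c'\iff X_c\setminus X_{c'}\text{ is not Zariski dense in }V.
\]
This relation is $\cL(K)$-definable by Fact~\ref{fact:dim}, and it is a preorder because $V$ is irreducible. Put $c_i\coloneqq\nabla^rb_i$ and let $i_0\leq i<j\leq j_0$. The set $X_{c_i}\setminus X_{c_j}$ contains no $r$-jet, so $c_i\sqsubseteq c_j$ by Lemma~\ref{lem:jet}. The set $X_{c_j}\setminus X_{c_i}$ contains the dense set $\nabla^r(S_{i,j}\cap W)$, so $c_j\not\sqsubseteq c_i$. Thus $\sqsubseteq$ has an infinite strictly increasing sequence.
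\end{proof}

Since \'ez-fields are algebraically bounded, Theorems~\ref{thmA} and~\ref{thmC} combine as follows.

\begin{corollary}
Let $(F,\Delta)$ be a differentially large field with any finite number of commuting derivations, and suppose that $F$ is \'ez. Then $\Th(F,\Delta)$ and the theory of the pure field $F$ exhibit the same recurrent patterns, and they agree on the strict order property and on SOP$_n$ for each $n\geq3$.
\end{corollary}

For instance, a nonprincipal ultraproduct of the fields $\Q_p$ is henselian and has NTP$_2$~\cite{Ch14}. Hence each of its differentially large expansions has NTP$_2$, whatever the number of derivations.

\begin{remark}\label{rem:nc}
Theorem~\ref{thmC} also holds for finitely many generic derivations that are not required to commute. Here commutativity is dropped from Definition~\ref{def:generic}, the jet $\nabla^r$ is indexed by all words in $\Delta$ of length at most $r$, and Fact~\ref{fact:QE} is again proved in~\cite{FT25}. In each of the three proofs, first fix $r\geq1$ and $\psi$. Then replace the Kolchin topology by the pullback of the Zariski topology along $\nabla^r$, which is Noetherian.

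It remains to check Lemma~\ref{lem:jet} for this $r$. Choose $u=(u_w)_{|w|\leq r}$ in $K^*$ satisfying the formula that defines $X$ and having the same vanishing ideal over $K$ as $V_r$. Each polynomial relation over $K$ among the $u_w$ with $|w|<r$ holds on $\nabla^r(W)$. Its formal derivatives hold there too, so they hold at $u$. The rule $\delta_iu_w\coloneqq u_{\delta_iw}$ therefore extends $\delta_i$ to a derivation $K(u_w:|w|<r)\to K^*$. Any extensions of these derivations to $K^*$ make $u$ an $r$-jet, and genericity applies.
\end{remark}

\begin{thebibliography}{JTWY24}

\bibitem[AK24]{AK24}
J.~Ahn and J.~Kim, \emph{SOP$_1$, SOP$_2$, and antichain tree property}, Ann. Pure Appl. Logic \textbf{175} (2024).

\bibitem[Ba24]{Ba24}
M.~Bailetti, \emph{A walk on the wild side: notions of maximality in first-order theories}, arXiv:2409.19236.

\bibitem[Ch14]{Ch14}
A.~Chernikov, \emph{Theories without the tree property of the second kind}, Ann. Pure Appl. Logic \textbf{165} (2014), 695--723.

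\bibitem[vdD89]{vdD89}
L.~van den Dries, \emph{Dimension of definable sets, algebraic boundedness and Henselian fields}, Ann. Pure Appl. Logic \textbf{45} (1989), 189--209.

\bibitem[FKM26]{FKM26}
A.~Fornasiero, E.~Kaplan, and A.~Matthews, \emph{Geometric fields, ranks, and generic derivations}, arXiv:2605.22725.

\bibitem[FT25]{FT25}
A.~Fornasiero and G.~Terzo, \emph{Generic derivations on algebraically bounded structures}, arXiv:2310.20511.

\bibitem[FT25b]{FT25b}
A.~Fornasiero and G.~Terzo, \emph{Generic derivations on algebraically bounded structures II}, preprint, 2025.

\bibitem[Ha23]{Ha23}
J.~E. Hanson, \emph{Bi-invariant types, reliably invariant types, and the comb tree property}, arXiv:2306.08239.

\bibitem[JTWY24]{JTWY24}
W.~Johnson, C.-M. Tran, E.~Walsberg, and J.~Ye, \emph{The \'etale-open topology and the stable fields conjecture}, J. Eur. Math. Soc. \textbf{26} (2024); arXiv:2009.02319.

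\bibitem[JY25]{JY25}
W.~Johnson and J.~Ye, \emph{Curve-excluding fields}, arXiv:2303.06063.

\bibitem[KK25]{KK25}
E.~Kaplan and C.~Kesting, \emph{Generic derivations, differential largeness, and NTP$_2$}, arXiv:2508.13919.

\bibitem[Ki26]{Ki26}
J.~Kim, \emph{$n$-variable theorems for dividing lines characterized by positive consistency-inconsistency configurations, and their applications to preservation problems}, arXiv:2609.36394.

\bibitem[Ko73]{Ko73}
E.~R. Kolchin, \emph{Differential algebra and algebraic groups}, Academic Press, 1973.

\bibitem[KR23]{KR23}
A.~Kruckman and N.~Ramsey, \emph{A new Kim's lemma}, arXiv:2309.02718.

\bibitem[LSM25]{LSM25}
O.~Le\'on S\'anchez and S.~Mohamed, \emph{Neostability transfers in derivation-like theories}, arXiv:2409.11248.

\bibitem[LST24]{LST24}
O.~Le\'on S\'anchez and M.~Tressl, \emph{Differentially large fields}, Algebra Number Theory \textbf{18} (2024), 249--280.

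\bibitem[Po18]{Po18}
F.~Point, \emph{Definability of types and VC density in differential topological fields}, Arch. Math. Logic \textbf{57} (2018).

\bibitem[Pop96]{Pop96}
F.~Pop, \emph{Embedding problems over large fields}, Ann. of Math. (2) \textbf{144} (1996), 1--34.

\bibitem[Pop14]{Pop14}
F.~Pop, \emph{Little survey on large fields---old \& new}, Valuation theory in interaction, EMS Ser. Congr. Rep., 2014.

\bibitem[Sh96]{Sh96}
S.~Shelah, \emph{Toward classifying unstable theories}, Ann. Pure Appl. Logic \textbf{80} (1996), 229--255.

\bibitem[WY23]{WY23}
E.~Walsberg and J.~Ye, \emph{\'Ez fields}, J. Algebra \textbf{614} (2023); arXiv:2103.06919.

\end{thebibliography}
\end{document}
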